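\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{remark}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On The Absence Of Triple Collisions For\\ Rank-Based Continuous Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Itkin and Larsson \cite{IL} that their rank-based diffusions have no triple collisions, from any starting point. Integrating an explicit radial function over the collision set produces a nonnegative supersolution that is infinite on that set, and optional stopping finishes the argument. The proof uses only path continuity and the martingale problem for smooth test functions. It needs no capacities, elliptic regularity or transition densities, and neither symmetry nor the Markov property.
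\end{abstract}

\section{Introduction and Main Results}
Let $E\subseteq\R^d$ be an open domain, where $d\ge 2$. Itkin and Larsson \cite{IL} associate a diffusion $X=(X_1,\dots,X_d)$ on $E$ with a covariation matrix $c$ and a density $p$, both of which may depend on the ranks of the coordinates. The product $cp$ is assumed to be locally Lipschitz. Their main theorem \cite[Theorem~4.3]{IL} says that, for every starting point, almost surely no three coordinates of $X$ agree at any positive time. The process may explode, and it may start from a triple collision. We prove this statement in full as Theorem~\ref{thm:triple} below.

Our approach is to write down a Lyapunov function. The subspace $H=\{x_i=x_j=x_k\}$ has dimension $d-2$, so the integral of the Newtonian kernel $|x-z|^{2-d}$ over $z$ in a piece of $H$ diverges as $x$ approaches that piece. We make two changes to the kernel. Distance from $z$ is measured using the constant matrix $c(z)p(z)$, and the radial derivative is multiplied by an exponential. The first change cancels the leading singularity in the generator, and the second gives the remainder a sign. The coefficients enter the kernel only through the integration variable $z$, so they never have to be differentiated or smoothed.

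The question is motivated by Stochastic Portfolio Theory \cite{Fernholz}, where the absence of triple collisions simplifies the local time terms in the dynamics of ranked market weights \cite{BG}. For competing Brownian particles it also yields strong solutions \cite{IKS}, and the parameters for which it holds were determined in \cite{IK,IKS,Sarantsev}.

The proof in \cite{IL} has four ingredients. An energy estimate shows that the collision set has zero capacity.\footnote{In the arXiv text, the last bound in the proof of \cite[Lemma~4.2]{IL} contains the term $\epsilon/(\log(1+\epsilon))^2$, which diverges as $\epsilon\downarrow0$. That step requires a wider logarithmic cutoff, such as the one in \cite[Lemma~2.1]{AS}. Nothing below depends on it.} The potential theory of symmetric Hunt processes \cite[Chapter~4]{FOT} shows that such sets are exceptional. The strong Feller property of \cite{BGS}, which rests on elliptic regularity, gives absolutely continuous transition probabilities. A further theorem of \cite{FOT} then passes from quasi-every starting point to every starting point. Capacity estimates are also the method of the recent work \cite{AS} on infinite particle systems. The present proof dispenses with all four ingredients. Beyond calculus and the convergence theorems for integrals, the only result it quotes is optional stopping at bounded times.

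The closest earlier works are those of Friedman \cite{Friedman}, who proved nonattainability of submanifolds for equations with Lipschitz coefficients by means of Lyapunov functions, and Ramasubramanian \cite{Ram}, who proved that $C^2$ submanifolds of codimension two are polar for a class of nondegenerate diffusions. (Our description of these two papers follows \cite[Section~2]{IK} and the abstract of \cite{Ram}.) Thus the principle that sets of codimension two are avoided is not new, and the devices we use are classical as well. Perturbed radial barriers appear in Gilbarg and Serrin \cite{GS}, and freezing the coefficients at the pole is the idea behind E.~E.~Levi's parametrix. Landis \cite{Landis} integrated radial barriers against measures, and potentials that are infinite on a prescribed set go back to Evans \cite{Evans}. Our contribution is to combine these into a direct proof under the hypotheses of \cite{IL}, where the drift may be discontinuous and $c$ itself need not be Lipschitz. No change of time, measure or coordinates is required.

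Section~\ref{sec:setting} describes the setting. The Lyapunov function is constructed in Section~\ref{sec:lyapunov} and the theorem is proved in Section~\ref{sec:collisions}. Section~\ref{sec:conclusion} discusses the scope of the method.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\mathbb S^d_{++}$ for the symmetric positive definite $d\times d$ matrices. The notation $U\Subset E$ means that $U$ is open and that its closure $\bar U$ is a compact subset of $E$. We fix sets $U_1,U_2,\ldots\Subset E$ whose union is $E$. The one-point compactification of $E$ is $\hat E=E\cup\{\Theta\}$, and functions on $E$ are given the value $0$ at $\Theta$. The point $\Theta$ belongs to no subset of $\R^d$.

\section{Generator and Martingale Problem}\label{sec:setting}
We consider operators
\[
Lu=\frac12\tr(c\nabla^2u)+b^\top\nabla u
\]
whose coefficients satisfy the following standing assumption.

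\begin{assum}\label{ass:inputs}
The function $b:E\to\R^d$ is Borel and locally bounded. The functions $c:E\to\mathbb S^d_{++}$ and $p:E\to(0,\infty)$ are continuous, and $a:=cp$ is Lipschitz on each compact subset of $E$.
\end{assum}

\begin{defn}\label{def:solution}
A \emph{solution started at $x\in E$} is a continuous adapted $\hat E$-valued process $X$ on a filtered probability space $(\Omega,\F,\{\F(t)\}_{t\ge0},\P_x)$ such that $X(0)=x$ and
\begin{equation}\label{eqn:MP}
u(X(t))-u(x)-\int_0^tLu(X(s))\,ds,\qquad t\ge0,
\end{equation}
is a martingale for every $u\in C_c^\infty(E)$.
\end{defn}

Let us check that this covers the process of \cite{IL}. There $c$ and $p$ are as above and, in addition, are $C^1$ away from the hyperplanes $\{x_i=x_j\}$. Off these hyperplanes the drift is
\[
b=\frac12\diver c+\frac12c\nabla\log p=\frac{\diver a}{2p},
\]
with the divergence taken row by row. The drift is specified only up to null sets, and we put $b=0$ on the hyperplanes; any other locally bounded choice would do. Since $a$ is locally Lipschitz and $p$ is continuous and positive, $b$ is locally bounded. For $u\in C_c^\infty(E)$ the field $a\nabla u$ is Lipschitz with compact support, so
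\[
\frac12\int_E\nabla v^\top a\nabla u=-\frac12\int_Ev\diver(a\nabla u)=-\int_E v\,(Lu)\,p,\qquad v\in C_c^\infty(E).
\]
The left side is the Dirichlet form of \cite{IL}, whose generator on $L^2(E;p\,dx)$ therefore extends $(L,C_c^\infty(E))$. The process studied in \cite{IL} is introduced, following \cite{BGS}, as a continuous $\hat E$-valued diffusion that solves the martingale problem for this generator from every starting point. In particular it satisfies Definition~\ref{def:solution}. Our results hold for every solution, however it is constructed.

\section{Construction of the Lyapunov Function}\label{sec:lyapunov}
Fix a nonempty $U\Subset E$, and choose $M\ge1$ such that
\[
M^{-1}I\le a(x)\le MI,\qquad \|a(x)-a(z)\|\le M|x-z|,\qquad |2p(x)b(x)|\le M
\]
for all $x,z\in\bar U$. Put $K=(2d+1)M^5$ and $R=2M\operatorname{diam}(U)$. For $z\in U$, $x\in\R^d$ and $r>0$ define
\[
r_z(x)=\sqrt{(x-z)^\top a(z)^{-1}(x-z)},\qquad \phi(r)=\int_r^R\rho^{1-d}e^{K\rho}\,d\rho .
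\]
Note that $M^{-1}|x-z|\le r_z(x)\le M|x-z|$. The following computation is the core of the proof.

\begin{lem}\label{lem:kernel}
For every $z\in U$ we have $L(\phi\circ r_z)\le0$ on $U\setminus\{z\}$.
\end{lem}
\begin{proof}
Write $r=r_z$ and evaluate at a point $x\in U\setminus\{z\}$. We have
\[
\nabla r=\frac{a(z)^{-1}(x-z)}{r},\qquad
\nabla^2r=\frac{a(z)^{-1}-\nabla r\nabla r^\top}{r},\qquad
\phi''(r)=\Big(K-\frac{d-1}{r}\Big)\phi'(r).
\]
With $\gamma=\nabla r^\top a(x)\nabla r$ and $\theta=\tr(a(x)a(z)^{-1})$, the chain rule gives
\begin{equation}\label{eqn:chain}
2p\,L(\phi\circ r)=\phi'(r)\Big[K\gamma+\frac{\theta-d\gamma}{r}+2p\,b^\top\nabla r\Big].
\end{equation}
Now $\nabla r^\top a(z)\nabla r=1$, so that $M^{-1}\le|\nabla r|^2\le M$. Since also $\|a(x)-a(z)\|\le M^2r$, we obtain
\[
\gamma\ge M^{-2},\qquad|\gamma-1|\le M^3r,\qquad|\theta-d|\le dM^3r,\qquad|2p\,b^\top\nabla r|\le M^3 .
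\]
Hence the bracket in \eqref{eqn:chain} is at least $KM^{-2}-(2d+1)M^3=0$, while $\phi'<0$.
\end{proof}

Next let $H\subset\R^d$ be an affine subspace of dimension $d-2$ that meets $U$. Let $\sigma$ be Lebesgue measure on $H$, understood as a unit point mass if $d=2$. Our Lyapunov function is
\begin{equation}\label{eqn:V}
V(x)=\int_{H\cap U}\phi(r_z(x))\,\sigma(dz),\qquad x\in\R^d\setminus H.
\end{equation}

\begin{lem}\label{lem:V}
The function $V$ is smooth on $\R^d\setminus H$ and satisfies
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $LV\le0$ on $U\setminus H$,
\item $V\ge0$ on $\bar U\setminus H$,
\item $V(x_n)\to\infty$ whenever $x_n\in\bar U\setminus H$ and $x_n\to y\in H\cap U$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x$ in a compact subset of $\R^d\setminus H$, each $x$-derivative of the integrand is bounded uniformly in $z\in H\cap U$. We may therefore differentiate under the integral. So $V$ is smooth, and (i) follows from Lemma~\ref{lem:kernel}.

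For $x\in\bar U\setminus H$ and $z\in H\cap U$ the number $r=r_z(x)$ is at most $R/2$. Thus
\[
\phi(r)\ge\int_r^{2r}\rho^{1-d}\,d\rho\ge2^{1-d}r^{2-d}\ge\kappa|x-z|^{2-d},\qquad\kappa:=2^{1-d}M^{2-d},
\]
which gives (ii). If $d=2$, then $V(x_n)=\phi(r_y(x_n))$, and (iii) holds because $\phi(0+)=\infty$. If $d\ge3$, Fatou's lemma gives
\[
\liminf_{n\to\infty}V(x_n)\ge\kappa\int_{H\cap U}|y-z|^{2-d}\,\sigma(dz)=\infty,
\]
because $H\cap U$ contains a $(d-2)$-dimensional ball centred at $y$.
\end{proof}

\section{The Study of Triple Collisions}\label{sec:collisions}
Throughout this section $X$ is a solution started at an arbitrary point $x\in E$. To allow for a collision at time zero we need the standard fact that $X$ spends no time in a hyperplane. It is usually derived from the occupation density formula, as in \cite[Lemma~4.1]{IL}, but it also follows directly from \eqref{eqn:MP}.

\begin{lem}\label{lem:time}
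Let $\ell:\R^d\to\R$ be affine with gradient $\xi\ne0$. Then, $\P_x$-a.s., the set $\{t\ge0: X(t)\in E,\ \ell(X(t))=0\}$ has Lebesgue measure zero.
\end{lem}
\begin{proof}
Take $\psi\in C_c^\infty(\R)$ with $\psi''(0)=2$ and a nonnegative $\chi\in C_c^\infty(E)$, and set $u_n=n^{-2}\chi\,\psi(n\ell)$. Uniformly on $E$ we have $u_n\to0$ and
\[
Lu_n=\tfrac12\chi\,\psi''(n\ell)\,\xi^\top c\,\xi+O(1/n).
\]
Taking expectations in \eqref{eqn:MP} and using bounded convergence yields
\[
\EE_x\int_0^t\big(\chi\,1_{\{\ell=0\}}\,\xi^\top c\,\xi\big)(X(s))\,ds=0 .
\]
Since $\xi^\top c\,\xi>0$, it remains to apply this, for each $l\in\N$, with $t=l$ and $\chi=1$ on $U_l$.
\end{proof}

We now apply optional stopping to $V$.

\begin{prop}\label{prop:polar}
If $H\subset\R^d$ is an affine subspace of dimension $d-2$, then
\[
\P_x(X(t)\in H\text{ for some }t>0)=0 .
\]
\end{prop}
\begin{proof}
For a set $U\Subset E$ that meets $H$ and times $0<s<t$, consider the event
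\[
A=A(U,s,t)=\big\{X(s)\notin H,\ \ X([s,t])\subset U,\ \ X([s,t])\cap H\ne\emptyset\big\}.
\]
We first show that $\P_x(A)=0$. Let $V$ be given by \eqref{eqn:V}, and define
\[
D_n=\{y\in U:\dist(y,H)>1/n\},\qquad T_n=t\wedge\inf\{s'\ge s:X(s')\notin D_n\}.
\]
Fix $m\in\N$, put $F_m=\{X(s)\in D_m\}\in\F(s)$, and let $n\ge m$. On $F_m$ the path lies in $D_n$ during $[s,T_n)$, and $X(T_n)\in\bar D_n$. As $\bar D_n$ is a compact subset of $E\setminus H$, the function $V$ agrees near $\bar D_n$ with an element of $C_c^\infty(E)$. Optional stopping in \eqref{eqn:MP} and Lemma~\ref{lem:V}(i) therefore give
\begin{equation}\label{eqn:stopping}
\EE_x\big[V(X(T_n));F_m\big]\le\EE_x\big[V(X(s));F_m\big]<\infty .
\end{equation}
On $A\cap F_m$ the path leaves $D_n$ by time $t$ without leaving $U$, so $\dist(X(T_n),H)=1/n$. The times $T_n$ increase to a limit $T\in[s,t]$, so on this event $X(T_n)\to X(T)\in H\cap U$, and hence $V(X(T_n))\to\infty$ by Lemma~\ref{lem:V}(iii). By Lemma~\ref{lem:V}(ii) we may apply Fatou's lemma in \eqref{eqn:stopping}, which forces $\P_x(A\cap F_m)=0$. Since $A\subset\bigcup_mF_m$, we get $\P_x(A)=0$.

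Since $H$ lies in a hyperplane, Lemma~\ref{lem:time} shows that almost every path spends zero time in $H$. Suppose that such a path has $X(t_0)\in H$ for some $t_0>0$. By continuity it stays in some $U_l$ during an open interval $J\subset(0,\infty)$ containing $t_0$. The set of $s\in J$ with $s<t_0$ and $X(s)\notin H$ is nonempty and open, so it contains a rational $s$. For any rational $t\in J$ with $t>t_0$, the path then belongs to $A(U_l,s,t)$. There are countably many such events, and each has probability zero.
\end{proof}

The main result is an immediate consequence. Let
\[
B=\bigcup_{i<j<k}\{y\in E:y_i=y_j=y_k\}.
\]

\begin{thm}[No Triple Collisions]\label{thm:triple}
Under Assumption~\ref{ass:inputs}, for every $x\in E$ and every solution $X$ started at $x$,
\[
\P_x(X(t)\in B\text{ for some }t>0)=0 .
\]
In particular this holds for the diffusions of \cite{IL}.
\end{thm}
\begin{proof}
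Apply Proposition~\ref{prop:polar} to each of the finitely many subspaces $\{y_i=y_j=y_k\}$.
\end{proof}

\begin{remark}[Market weights]
The models on the simplex in \cite[Section~6]{IL} are covered as well. There $c$ is positive semidefinite with kernel spanned by $(1,\dots,1)$. The first $d-1$ coordinates, which range over an open subset of $\R^{d-1}$, therefore have a positive definite covariation matrix. For $d\ge3$ the equations $y_i=y_j=y_k$ and $y_1+\dots+y_d=1$ define an affine subspace of dimension $d-3$. So Proposition~\ref{prop:polar} applies with $d-1$ in place of $d$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The absence of triple collisions follows from the identity \eqref{eqn:chain} and the divergence of $\int|z|^{2-d}dz$ at the origin of $\R^{d-2}$. The relation between $b$, $c$ and $p$ that makes the process symmetric was used only to see that $b$ is locally bounded, so the proof covers arbitrary locally bounded drifts. Proposition~\ref{prop:polar} also rules out simultaneous collisions $X_i(t)=X_j(t)$, $X_k(t)=X_l(t)$ of two disjoint pairs at positive times.

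The method does require regularity of $a$, which is used to bound $(\theta-d\gamma)/r$ in \eqref{eqn:chain}. Like the method of \cite{IL}, it therefore does not apply to competing Brownian particles with unequal rank-based volatilities. Some restriction of this kind is unavoidable, since those systems have triple collisions with positive probability unless the variances are a concave function of rank \cite{IKS,Sarantsev}.

\end{document}
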